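\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[neveradjust]{paralist}
\usepackage{hyperref}
\parskip\medskipamount

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\FF{\mathbb{F}}
\def\CC{\mathbb{C}}
\def\cF{\mathcal{F}}
\def\Sp{\mathsf{Sp}}
\def\GL{\mathsf{GL}}
\def\GU{\mathsf{GU}}
\def\OO{\mathsf{O}}
\DeclareMathOperator\End{\mathsf{End}}
\DeclareMathOperator\Hom{\mathsf{Hom}}
\DeclareMathOperator\Ind{\mathsf{Ind}}
\DeclareMathOperator\rad{\mathsf{rad}}
\DeclareMathOperator\tr{\mathsf{tr}}
\DeclareMathOperator\re{\mathsf{Re}}
\def\<{\langle}
\def\>{\rangle}

\title[Tensor products and spectral gaps]{Irreducible tensor products for finite symplectic groups via spectral gaps}
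\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs of nontrivial complex characters of $\Sp_{2n}(q)$ whose product is irreducible, for every $q$ and every $n\geq 2$, apart from four groups whose character tables are in the Atlas. There is one such pair if $q=2$, there are eight if $q=3$, two if $q=5$, and none otherwise. The proof attaches to a representation a spectrum on the long root subgroup geometry. Both factors of an irreducible product have a gap in this spectrum, and we show that a gap nearly determines the representation.
\end{abstract}

\maketitle

\section*{Introduction}

A product of two nontrivial irreducible characters of a finite quasisimple group is rarely irreducible. The problem of listing the exceptions arises in the study of maximal subgroups of classical groups, since an irreducible product embeds the group in a tensor product subgroup. It is also the counterpart, for characters, of asking when a product of two conjugacy classes is a class (see the introduction of \cite{GMT}).

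For alternating groups the problem was solved by Zisser \cite{Zis} and by Bessenrodt \& Kleshchev \cite{BK}. For groups of Lie type, Magaard \& Tiep \cite{MT} showed that irreducible products of complex characters are essentially confined to the groups over $\FF_2$ and $\FF_3$ and to $\Sp_{2n}(5)$. Linear groups are treated in \cite{KT}. The symplectic groups over $\FF_2$, $\FF_3$ and $\FF_5$ have infinite series of irreducible products built from Weil characters \cite{MT,GT}. To our knowledge, no classification was known over any of these three fields. We give one here.

For odd $q$, the group $\Sp_{2n}(q)$ has two Weil representations. Each is a sum $\xi+\eta$ of irreducible characters of degrees $(q^n+1)/2$ and $(q^n-1)/2$. For $q=2$, let $\alpha$ and $\beta$ be the Weil characters of degrees $(2^n-1)(2^{n-1}-1)/3$ and $(2^n+1)(2^{n-1}+1)/3$.

\begin{theo}\label{thm:A}
Let $G=\Sp_{2n}(q)$, where $n\geq 2$, and $n\geq 4$ if $q\leq 3$. Let $\chi,\chi'$ be nontrivial irreducible complex characters of $G$. Then $\chi\chi'$ is irreducible if, and only if, one of the following holds, up to interchanging $\chi$ and $\chi'$.
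\begin{compactenum}[$(1)$]
\item $q=2$ and $(\chi,\chi')=(\alpha,\beta)$.
\item $q=3$, $\chi\in\{\xi,\bar\xi,S^2\xi\}$, $\chi'\in\{\eta,\bar\eta,\Lambda^2\eta\}$, and $(\chi,\chi')\neq(S^2\xi,\Lambda^2\eta)$.
\item $q=5$ and $\chi,\chi'$ are the two constituents of the same Weil representation.
\end{compactenum}
\end{theo}

The new content is that this list is complete for $q\in\{2,3,5\}$. We include proofs for the other values of $q$, and of the irreducibility of the listed products, but claim no novelty for these parts. The four excluded groups have character tables in \cite{Atlas}. We do not treat modular representations, nor the unitary, orthogonal and exceptional groups over $\FF_2$ and $\FF_3$.

The geometric viewpoint and the term ``gap'' come from Neyt, Parkinson \& Van Maldeghem \cite{NPV}. They consider the spectrum of distances by which an automorphism moves the points of a long root subgroup geometry. A gap in that spectrum forces a rigid local structure, which then spreads through the geometry by connectivity. Our argument for representations has a similar outline, with eigenspaces in place of distances.

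The long root subgroups of $G$ are the points of a symplectic polar space, whose collinearity graph has two nontrivial eigenspaces. Roughly speaking, a module $V$ has a \emph{gap} if one of these eigenspaces does not occur in $\End(V)$; see Section~\ref{sec:spectra} for the definition. Both factors of an irreducible product have a gap, and so Theorem~\ref{thm:A} is mostly a consequence of the next result.

\begin{theo}\label{thm:B}
Let $G$ be as in Theorem~\ref{thm:A}, with $q\in\{2,3,5\}$. Let $V$ be a nontrivial irreducible $\CC G$-module with a gap, and let $\chi$ be its character.
\begin{compactenum}[$(1)$]
\item If $q=5$, then $\chi$ is a constituent of a Weil representation.
\item If $q=3$, then $\chi\in\{\xi,\bar\xi,\eta,\bar\eta,S^2\xi,\Lambda^2\eta\}$.
\item If $q=2$, then either $\chi\in\{\alpha,\beta\}$, or $V$ has no nonzero vector fixed by the unipotent radical of a point stabiliser. In the latter case $\chi(t)/\chi(1)=1/(1+(-2)^n)$ for each transvection $t$.
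\end{compactenum}
\end{theo}

The main step is to apply the gap twice. This evaluates a sum of products of two transvections, which we then split according to the mutual position of their centres.

Some other ingredients come from earlier work. Detecting reducibility through a common constituent of $\End(V)$ and $\End(W)$ is the standard approach \cite{BK,MT}. The local condition~(W) below is of the kind used in \cite{GMST,GT} to recognise Weil modules. The rank of a representation is a notion due to Howe (see \cite{GH}), and Proposition~\ref{prop:W} overlaps with results in these papers. Our proof of it uses a local-to-global eigenvalue estimate in the style of Garland \cite{Gar}.

\textbf{Structure of the paper---}Section~\ref{sec:pre} sets up the geometry and reduces Theorem~\ref{thm:A} to modules with a gap. Section~\ref{sec:W} identifies the modules with property~(W). We prove Theorem~\ref{thm:B} in Section~\ref{sec:gap} and Theorem~\ref{thm:A} in Section~\ref{sec:main}. Section~\ref{sec:app} contains an application to restrictions to orthogonal subgroups.

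\section{Preliminaries}\label{sec:pre}

Throughout, $G$ is as in Theorem~\ref{thm:A}. Modules are complex and finite-dimensional, and carry an invariant inner product. We use the same letter for a module and its character when convenient. Fix a nontrivial additive character $\psi$ of $\FF_q$.

\subsection{The long root subgroup geometry}
Let $E=\FF_q^{2n}$ be the natural module, with alternating form $(\cdot,\cdot)$. A \emph{Lagrangian} is a totally isotropic subspace of dimension $n$. For $v\in E$, $t\in\FF_q$ and $w\in v^\perp$, define elements of $G$ by
\[
x_v(t):u\mapsto u+t(u,v)v,\qquad e(w,v):u\mapsto u+(u,v)w+(u,w)v .
\]
Then $x_{cv}(t)=x_v(c^2t)$, and for $v,v'\in w^\perp$ we have
\begin{equation}\label{eq:rel}
\begin{split}
x_{v+w}(t)&=x_v(t)\,x_w(t)\,e(w,tv),\\
e(w,v)\,e(w,v')&=e(w,v+v')\,x_w((v',v)).
\end{split}
\end{equation}
For $w\neq0$, the long root subgroup with centre $\<w\>$ is $Z_w=\{x_w(t)\mid t\in\FF_q\}$. These subgroups generate $G$. Two distinct points $\<v\>,\<w\>$ are \emph{collinear} if $(v,w)=0$, and \emph{opposite} otherwise.

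The group $Z_w$ and the elements $e(w,v)$ generate the unipotent radical $U_w$ of the stabiliser of $\<w\>$. It has order $q^{2n-1}$. The linear characters of $U_w$ that are trivial on $Z_w$ are given by $e(w,v)\mapsto\psi((v,x))$, with $x\in w^\perp/\<w\>$.

If $q$ is odd, then $v\mapsto e(w,v)$ is a bijection from $w^\perp$ to $U_w$. If $q=2$, we write $t_v=x_v(1)$. In this case $U_w$ is abelian and $e(w,v)$ depends only on $v+\<w\>$. The characters of $U_w$ that are nontrivial on $Z_w$ are given by $e(w,v)\mapsto(-1)^{Q(v)}$, where $Q$ is a quadratic form on $w^\perp/\<w\>$ polarising to $(\cdot,\cdot)$. Such a character has \emph{type} $\delta=\pm1$ if $\sum_v(-1)^{Q(v)}=\delta2^{n-1}$. Each type is a single orbit, of size $2^{n-2}(2^{n-1}+\delta)$, under the stabiliser of $w$.

\subsection{Spectra and gaps}\label{sec:spectra}
For a character $\nu$ of $\FF_q^\times$, let $I_\nu$ be the $G$-module of functions $f:E\to\CC$ with
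\[
f(0)=0,\qquad \textstyle\sum_vf(v)=0,\qquad f(cv)=\nu(c)f(v)\quad(c\in\FF_q^\times).
\]
The Fourier transform $\cF f(w)=\sum_v\psi((v,w))f(v)$ commutes with $G$ and satisfies $\cF^2=q^{2n}$.

\begin{lemma}\label{lem:I}
If $\nu^2\neq1$, then $I_\nu$ is irreducible. If $\nu^2=1$, then $I_\nu=I_\nu^+\oplus I_\nu^-$, where the eigenspaces $I_\nu^\pm$ of $\cF$ for $\pm q^n$ are irreducible and non-isomorphic. None of these modules is trivial.
\end{lemma}

\begin{proof}
The $\nu$-homogeneous functions on $E\setminus\{0\}$ form a module induced from a point stabiliser. Apply Mackey's formula to the three mutual positions of two points. Equal points always support an intertwiner, collinear points do so only if $\nu=1$, and opposite points only if $\nu^2=1$. After removing the constants, $\End_G(I_\nu)$ therefore has dimension $1$ if $\nu^2\neq1$ and dimension $2$ if $\nu^2=1$. In the latter case $\cF$ preserves $I_\nu$. It is not scalar there, as it enlarges the support of a function supported on two points. Finally, $I_\nu$ contains no invariant function.
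\end{proof}

Let $V$ be an irreducible module. A \emph{family of weight $\nu$} on $V$ is a map $v\mapsto F_v$ from $E$ to the operators of trace zero on $V$, such that
\[
F_0=0,\qquad F_{gv}=gF_vg^{-1},\qquad F_{cv}=\nu(c)F_v .
\]
By Schur's lemma, $\sum_vF_v=0$. So $X\mapsto(v\mapsto\tr(XF_v))$ is a $G$-map $\End(V)\to I_\nu$, and it is nonzero if $F\neq0$.

For $t\neq0$ let $\tau_t=\chi(x_v(t))/\chi(1)$, where $\chi$ is the character of $V$. This does not depend on $v\neq0$. Put
\[
f_v(t)=x_v(t)-\tau_t\quad(v\neq0),\qquad f_0(t)=0,
\]
as operators on $V$. If $q\leq3$, then $f(t)$ is a family of weight $1$. If $q=5$, then $x_{2v}(t)=x_v(-t)$. Hence $f(t)+f(-t)$ has weight $1$, and $f(t)-f(-t)$ has weight $\lambda$, the quadratic character.

Let $q\in\{2,3,5\}$. We say that $V$ has a \emph{gap} if $\End(V)$ contains exactly one of $I_1^\pm$ and, when $q=5$, also exactly one of $I_\lambda^\pm$. The \emph{sign} of $V$ is the $\varepsilon=\pm1$ for which $I_1^\varepsilon$ occurs. When $q=5$, the \emph{second sign} is defined in the same way from $I_\lambda^\pm$.

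\begin{prop}\label{prop:reduction}
Let $V$ and $W$ be nontrivial irreducible modules.
\begin{compactenum}[$(1)$]
\item If $q\in\{2,3,5\}$, then $\End(V)$ contains at least one of $I_1^\pm$. If $q=5$, it also contains at least one of $I_\lambda^\pm$.
\item If $V\otimes W$ is irreducible, then $q\in\{2,3,5\}$, and $V$ and $W$ have gaps with opposite signs. If $q=5$, their second signs are also opposite.
\end{compactenum}
\end{prop}

\begin{proof}
As $G$ is perfect and generated by the groups $Z_w$, these do not act on $V$ by scalars. This proves (1) for $q\leq 3$, and the assertion about $\lambda$ for $q=5$.

Suppose that $q=5$ and $f(1)+f(-1)=0$. Then all characters of $Z_w$ on $V$ are of the form $x_w(t)\mapsto\psi(at)$, with $a$ in one nonzero square class. By \eqref{eq:rel}, a common eigenvector of the groups $Z_v$, with $v$ in a Lagrangian $L$, defines a quadratic form on $L$. All values of this form on nonzero vectors would lie in that square class, which is impossible since $n\geq2$. This proves (1).

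We have $\<\chi\chi',\chi\chi'\>=\<\chi\bar\chi,\chi'\bar\chi'\>$. So $V\otimes W$ is irreducible if, and only if, $\End(V)$ and $\End(W)$ have no nontrivial constituent in common. For $q\in\{2,3,5\}$, assertion (2) now follows from (1).

For any other $q$, choose a character $\mu$ of $\FF_q^\times$ with $\mu^4\neq1$. Then $F_v=\sum_{t\neq0}\mu(t)x_v(t)$ is a family of weight $\mu^{-2}$. It is nonzero, because it acts by a Gauss sum on each nontrivial eigenspace of $Z_v$. Hence the irreducible module $I_{\mu^{-2}}$ occurs in both $\End(V)$ and $\End(W)$.
\end{proof}

From now on $q\in\{2,3,5\}$.

\subsection{Quadratic forms and property (W)}
Let $R$ be a totally isotropic subspace, and let $A_R$ be the abelian group generated by the $Z_v$ with $v\in R$. Its characters correspond to the quadratic forms $B$ on $R$, via
\[
x_v(t)\mapsto\psi(tB(v)),\qquad e(w,v)\mapsto\psi(b(w,v)),
\]
where $b$ is the polar form of $B$. We write $V_B$ for the eigenspace of $B$, and say that $B$ \emph{occurs} in $V$ if $V_B\neq0$. Put $\rad B=\{z\mid B(z)=0,\ b(z,\cdot)=0\}$. The \emph{rank} of $B$ is the codimension of $\rad B$. The \emph{rank} of $V$ is the largest rank of a form on a Lagrangian that occurs in $V$.

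We say that $V$ has \emph{property} (W) if every vector fixed by $Z_w$ is fixed by $U_w$.

\begin{lemma}\label{lem:forms}
If $V$ has property {\rm(W)}, then every form occurring in $V$ is anisotropic modulo its radical, and so $V$ has rank at most $2$. If $V$ does not have property {\rm(W)}, then all characters of $Z_w$ occur in $V$.
\end{lemma}

\begin{proof}
If $B(w)=0$, then $Z_w$ fixes $V_B$. Under (W) so does $U_w$, whence $w\in\rad B$.

If (W) fails, then some $e(w,v)$ acts nontrivially on the fixed space of $Z_w$. So a form $B$ on $\<v,w\>$ with $B(w)=0$ and $b(w,v)\neq0$ occurs in $V$. Such a form takes every value on nonzero vectors.
\end{proof}

\subsection{Weil characters}\label{sec:weil}
We use the following standard facts \cite{Ger,GMST}. Let $q$ be odd. A Weil representation $\omega=\xi+\eta$ acts on the functions on $\FF_q^n$, with $\xi$ and $\eta$ the even and the odd functions. The central involution acts on $\xi$ and $\eta$ by opposite signs. The module $\omega$ has property (W) and rank~$1$, and $\omega\bar\omega$ is the permutation character of $G$ on $E$. The two Weil representations are interchanged by a similitude with non-square multiplier, and they give four distinct irreducible characters. They are complex conjugate if $q=3$, and both are real if $q=5$.

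Let $q=3$. On the stabiliser of $w$ we have $\xi=\xi'+Y$ and $\eta=\eta'+Y$. Here $U_w$ acts trivially on $\xi'$ and $\eta'$, which are Weil characters of $\Sp_{2n-2}(3)$. The module $Y$ is irreducible for $U_w$, and $Z_w$ acts on it by a nontrivial character. On a transvection, $\xi$ and $\eta$ take the values $(\theta+1)/2$ and $(\theta-1)/2$, where $\theta=\pm3^{n-1}\sqrt{-3}$.

\begin{lemma}\label{lem:square}
Let $q=3$. The characters $S^2\xi$, $\Lambda^2\xi$, $S^2\eta$, $\Lambda^2\eta$ and $\xi\eta$ are irreducible and distinct, and they have property {\rm(W)}. This holds for all $n\geq2$.
\end{lemma}

\begin{proof}
The norm of $\omega^2$ is the number of orbits of $G$ on $E\times E$, which is $8$. Since $\omega^2=S^2\xi+\Lambda^2\xi+S^2\eta+\Lambda^2\eta+2\xi\eta$, the first assertion follows. Only one nontrivial character of $Z_w$ occurs in $\omega$. So the fixed space of $Z_w$ in $\omega\otimes\omega$ is the tensor square of its fixed space in $\omega$, and (W) follows.
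\end{proof}

Now let $q=2$. The Weil character of $\GU_{2n}(2)$ restricts to $G$ as $\omega(g)=(-2)^{\dim\ker(g-1)}$. It decomposes as $\omega=\alpha+\beta+2\gamma$, where $\gamma$ is irreducible of degree $(4^n-1)/3$; see \cite{Ger,GT}. The three constituents have different degrees, so they are real.

\begin{lemma}\label{lem:abc}
Let $q=2$. The modules $\alpha,\beta,\gamma$ have property {\rm(W)}. Characters of $U_w$ of both types occur in $\gamma$.
\end{lemma}

\begin{proof}
On $U_w$, the character $\omega$ takes the value $4^n$ at $1$, the value $-2^{2n-1}$ at $t_w$, and the value $4^{n-1}$ elsewhere. So a nontrivial character of $U_w$ has multiplicity $0$ in $\omega$ if it is trivial on $Z_w$, and multiplicity $3$ otherwise. This gives (W).

If one type were absent from $\gamma$, then $\alpha+\beta$ would contain that type three times and the other at least once. Its degree $(4^n+2)/3$ would be at least $2^{2n-1}-2^{n-1}$, which is false.
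\end{proof}

\section{Modules with property (W)}\label{sec:W}

In this section we show that a module with property (W) is determined by its structure at one point or line of the polar space. We need a quantitative form of connectivity.

Let $r\in\{1,2\}$. For a function $\phi$ on the totally isotropic $r$-spaces, with values in a Hilbert space, let $\Gamma\phi(L)$ be the average of $\phi$ over the $r$-spaces in the Lagrangian $L$. Norms are taken with respect to the uniform probability measures. Put
\[
\lambda_n=\frac{2q^{n-1}(q-1)}{(q^{n-1}+1)(q^n-1)} .
\]

\begin{lemma}\label{lem:expand}
If $\phi$ has mean zero, then $\|\Gamma\phi\|^2\leq\lambda_n\|\phi\|^2$ for $r=1$, and $\|\Gamma\phi\|^2\leq(\lambda_n+\lambda_{n-1})\|\phi\|^2$ for $r=2$ and $n\geq3$.
\end{lemma}

\begin{proof}
Let $r=1$. A point lies in $q^{n-1}+1$ times as many Lagrangians as a line does. So $\Gamma^*\Gamma$ is proportional to $(q^{n-1}+1)+A$, where $A$ is the adjacency matrix of the collinearity graph. The eigenvalues of $A$ are $(q^{2n-1}-q)/(q-1)$ on the constants, and $-1\pm q^{n-1}$. This gives the first bound.

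For $r=2$ we bound the adjoint of $\Gamma$. Let $h$ be a function of mean zero on the Lagrangians. Take a uniformly random flag $p\subset R\subset L$, with $p$ a point and $R$ a line. Let $h_p$ and $h_R$ be the averages of $h$ over the Lagrangians through $p$ and through $R$. Apply the case $r=1$ to the polar space and to the residue of $p$. This gives
\[
\|h_R\|^2=\|h_p\|^2+\|h_R-h_p\|^2\leq\lambda_n\|h\|^2+\lambda_{n-1}\|h-h_p\|^2,
\]
and $\|h-h_p\|\leq\|h\|$.
\end{proof}

Let $R$ be totally isotropic of dimension $r$. Write its stabiliser as $P_R=U_R\rtimes(\GL(R)\times\Sp(E'))$, where $E'$ is a complement to $R$ in $R^\perp$. Let $B$ be an anisotropic form on $R$. We assume that $q$ is odd if $r=1$, and that $q\leq3$ if $r=2$. Then the polar form $b$ is nondegenerate.

The group $A_R$ is central in $U_R$. The commutator pairing that $B$ defines on $U_R/A_R\cong R\otimes E'$ is $b\otimes(\cdot,\cdot)$, which is nondegenerate. So $U_R$ has a unique irreducible module $Y_B$ on which $A_R$ acts through $B$, and its dimension is $q^{r(n-r)}$.

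\begin{prop}\label{prop:propagate}
Let $V,V'$ be irreducible modules of rank $r$ with property {\rm(W)}. Then $\Sp(E')$ acts trivially on $\Hom_{U_R}(V'_B,V_B)$, and
\[
\dim\Hom_{U_R\rtimes\OO(B)}(V'_B,V_B)\leq\dim\Hom_G(V',V).
\]
\end{prop}

\begin{proof}
Let $0\neq z\in E'$. Consider a form on $R\oplus\<z\>$ that extends $B$ and occurs in $V$ or $V'$. It has rank $r$, so its radical is $\<z-\rho\>$ for some $\rho\in R$, and its value at $z$ is $B(\rho)$. The vector $\rho$ is determined by the eigenvalues of the elements $e(w,z)\in U_R$, $w\in R$. Hence the action of $Z_z$ on $V_B$ and on $V'_B$ is given by one and the same function of these elements. So every $U_R$-map commutes with $Z_z$. As the groups $Z_z$ generate $\Sp(E')$, the first assertion follows.

Now take a nonzero $(U_R\rtimes\OO(B))$-map $V'_B\to V_B$. It commutes with the whole stabiliser of $B$ in $P_R$. So it extends to a $P_R$-map $\phi_R:V'\to V$ that vanishes on the eigenspaces of forms not equivalent to $B$. Put $\phi_{gR}=g\phi_Rg^{-1}$ for $g\in G$. The mean of $\phi$ is a $G$-map, which depends linearly on the map we started from. It suffices to show that this mean is nonzero.

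Let $L$ be a Lagrangian, let $C$ be a form on $L$ occurring in $V'$, and let $S$ be an $r$-space in $L$. Since $A_L\leq P_S$, the map $\phi_S$ sends $V'_C$ to $V_C$. It vanishes on $V'_C$ unless $C$ has rank $r$ and $S$ is a complement to $\rad C$.

We claim that all complements $S$ give the same map on $V'_C$. Consider the elements $e(z,y)$ with $z\in\rad C$ and $y\in(\rad C)^\perp$. They act on $L$ by $u\mapsto u+(u,y)z$, so they generate a group that is transitive on the complements. By (W) they act trivially on $V_C$ and on $V'_C$. The claim follows.

Let $\Phi_L:V'\to V$ be the sum of these common maps over all $C$. Let $\kappa$ be the proportion of $r$-spaces of $L$ that are complementary to a given subspace of codimension $r$. Then $\Gamma\phi(L)=\kappa\Phi_L$, and the average of $\|\phi_S\|^2$ over $S\subseteq L$ is $\kappa\|\Phi_L\|^2$, in the Hilbert--Schmidt norm. Therefore
\[
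\|\Gamma\phi\|^2=\kappa\|\phi\|^2,\qquad\text{where }\ \kappa>\prod_{i=1}^r(1-q^{-i}).
\]
If $r=1$, then $\lambda_n\leq 2q/(q+1)^2<1-q^{-1}$. If $r=2$, then $n\geq4$, and $\lambda_n+\lambda_{n-1}$ is at most $\frac{16}{135}+\frac8{35}<\frac38$ for $q=2$, and at most $\frac{27}{560}+\frac9{65}<\frac{16}{27}$ for $q=3$. By Lemma~\ref{lem:expand}, the mean of $\phi$ is not zero.
\end{proof}

\begin{prop}\label{prop:W}
Let $V$ be a nontrivial irreducible module with property {\rm(W)}.
\begin{compactenum}[$(1)$]
\item If $q$ is odd and $V$ has rank $1$, then $V$ is a constituent of a Weil representation.
\item If $q=3$ and $V$ has rank $2$, then $V$ is one of the five modules of Lemma~\ref{lem:square}.
\item If $q=2$, then $V$ has rank $2$ and $V\in\{\alpha,\beta,\gamma\}$.
\end{compactenum}
\end{prop}

\begin{proof}
Let $r$ be the rank of $V$, which is $1$ or $2$. If $q=2$ and $r=1$, then all $e(w,v)$ act trivially, contradicting the simplicity of $G$.

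Some anisotropic form $B$ on $R$ occurs in $V$. By Proposition~\ref{prop:propagate}, $V_B$ is an irreducible $(U_R\rtimes\OO(B))$-module lying over $Y_B$, and it determines $V$. By Clifford theory \cite[Chapter~11]{Isa}, the number of such modules is at most the number of conjugacy classes of $\OO(B)$.

In case (1) there are two forms up to equivalence, each with $|\OO(B)|=2$. In cases (2) and (3) there is one form, and $\OO(B)$ is dihedral of order $8$ and $6$, respectively. So there are at most $4$, $5$ and $3$ modules in the three cases. Section~\ref{sec:weil} supplies this many. Here the five modules of Lemma~\ref{lem:square} have rank~$2$, since their degrees are too large for case (1).
\end{proof}

\section{Modules with a gap}\label{sec:gap}

In this section $V$ is a nontrivial irreducible module with a gap and with sign $\varepsilon$. Put
\[
M=\varepsilon q^n,\qquad y_t=(M+1)\tau_t .
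\]
If $q=5$, then replacing $\psi(s)$ by $\psi(2s)$ interchanges $I_\lambda^\pm$ and preserves $I_1^\pm$. So we may assume that the two signs of $V$ agree. In all cases the gap then gives
\begin{equation}\label{eq:gap}
\sum_{v\in E}\psi((v,w))f_v(t)=Mf_w(t)\qquad(w\in E,\ t\neq0).
\end{equation}

\subsection{The basic identity}
Fix $w\neq0$ and $t\neq0$. For $c\in\FF_q$, consider the operator
\[
S_c=\sum_{(v,w)=c}x_v(t)\,x_{w-v}(-t)
\]
on $V$, where $x_0(t)=1$. We compute the sum of all $S_c$ from the gap, and then each $S_c$ from the geometry.

\begin{lemma}\label{lem:total}
We have $\sum_cS_c=|y_t|^2-1+(1-\bar y_t)x_w(t)+(1-y_t)x_w(-t)$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_t$, $f=f(t)$ and $f'=f(-t)$, and note that $\tau_{-t}=\bar\tau$. By \eqref{eq:gap}, the Fourier transform of the convolution $f*f'$ is $u\mapsto q^{2n}f_uf'_u$. For $u\neq0$ we have $f_uf'_u=1-|\tau|^2-\bar\tau f_u-\tau f'_u$. Inverting the transform and using \eqref{eq:gap} a second time, we obtain
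\[
(f*f')_w=-(1-|\tau|^2)-M(\bar\tau f_w+\tau f'_w).
\]
Since $\sum_vf_v=\sum_vf'_v=0$, we also have
\[
\sum_{v\neq0,w}x_v(t)x_{w-v}(-t)=(f*f')_w-\bar\tau f_w-\tau f'_w+(M^2-2)|\tau|^2.
\]
Together these give $|y_t|^2-1-\bar y_tx_w(t)-y_tx_w(-t)$ for the last sum. It remains to add the terms with $v=0$ and $v=w$.
\end{proof}

\begin{lemma}\label{lem:split}
We have $S_0=x_w(-t)\sum_{v\in w^\perp}e(w,v)$. For $c\neq0$ we have
\[
S_c=\frac Mq\,x_w(c^{-1})\Big(y_{-c}+\sum_{k\neq0}\psi(-kc)\,x_w(-k^2t^2c)\Big).
\]
\end{lemma}

\begin{proof}
If $(v,w)=0$, then $x_v(t)x_{w-v}(-t)=x_w(-t)e(w,tv)$ by \eqref{eq:rel}. This gives $S_0$.

Let $(v,w)=c\neq0$. The elements
\[
g_v=x_v(t)x_{w-v}(-t),\qquad h_v=x_w(c^{-1})x_v(-t^2c)
\]
lie in the group $\mathsf{SL}_2(q)$ of the plane $\<v,w\>$. Both have trace $2+t^2c^2$ on this plane, and $(g_vw,w)=(h_vw,w)=t^2c^3\neq0$. An element $g$ of this group with $(gw,w)\neq0$ is determined up to $Z_w$-conjugacy by $(gw,w)$ and its trace. Conjugation by $Z_w$ moves $v$ regularly through $v+\<w\>$. Hence the sums of $g_v$ and of $h_v$ over this coset agree, and
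\[
S_c=x_w(c^{-1})\sum_{(v,w)=c}x_v(-t^2c).
\]
Applying \eqref{eq:gap} at the multiples of $w$ gives, for $s\neq0$,
\[
\sum_{(v,w)=c}x_v(s)=\frac{M^2}{q}\tau_s+\frac Mq\sum_{k\neq0}\psi(-kc)\big(x_w(k^2s)-\tau_s\big).
\]
Now use $\sum_{k\neq0}\psi(-kc)=-1$ and $y_{-t^2c}=y_{-c}$.
\end{proof}

So the contribution $S_0$ of the collinear pairs, which involves all of $U_w$, acts as a scalar on each eigenspace of $Z_w$.

\subsection{Odd characteristic}
Let $q$ be odd. Then $S_0=q^{2n-1}\Pi$, where $\Pi$ is the projection onto the fixed space of $U_w$. Suppose that the character $x_w(s)\mapsto\psi(as)$ occurs in $V$. On its eigenspace, Lemmas~\ref{lem:total} and~\ref{lem:split} give
\begin{equation}\label{eq:odd}
\begin{split}
q^{2n-1}\Pi={}&|y_t|^2-1+2\re\big((1-y_t)\psi(-at)\big)\\
&-\frac Mq\Big(\sum_{c\neq0}y_{-c}\,\psi(a/c)+k_t(a)\Big).
\end{split}
\end{equation}
Here, after substituting $u=kc$,
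\[
k_t(a)=\sum_{u,c\neq0}\psi(-u)\,\psi\Big(\frac{a(1-t^2u^2)}{c}\Big)=
\begin{cases}1-q&\text{if }a=0,\\ 1+q\big(\psi(t^{-1})+\psi(-t^{-1})\big)&\text{if }a\neq0.\end{cases}
\]
The left side of \eqref{eq:odd} is zero if $a\neq0$.

\begin{prop}\label{prop:five}
Theorem~\ref{thm:B} holds for $q=5$.
\end{prop}

\begin{proof}
Here $y_t=y_{-t}$ is real. Put $p_a=\psi(a)+\psi(-a)$. Suppose that both $a=1$ and $a=2$ occur. For these values of $a$, equation \eqref{eq:odd} reads
\[
0=y_t^2-1+(1-y_t)p_{at}-\tfrac M5\big(y_1p_a+y_2p_{2a}+5p_{1/t}+1\big).
\]
Subtract the equation for $a=2$ from that for $a=1$, first with $t=1$ and then with $t=2$. This yields
\[
1-y_1=\tfrac M5(y_1-y_2)=y_2-1 .
\]
Hence $(1+\frac{2M}5)(y_1-y_2)=0$, and so $y_1=y_2=1$. As $p_1+p_2=-1$, the equation for $a=t=1$ becomes $0=-Mp_1$, a contradiction.

So only one square class of nontrivial characters of $Z_w$ occurs. By Lemma~\ref{lem:forms}, $V$ has property (W). It has rank $1$, because a form of rank $2$ represents both square classes. Now apply Proposition~\ref{prop:W}.
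\end{proof}

\begin{prop}\label{prop:three}
Theorem~\ref{thm:B} holds for $q=3$.
\end{prop}

\begin{proof}
Write $y=y_1$ and $X=\psi(a)$. As $k_1(a)=-2$ for all $a$, equation \eqref{eq:odd} reads
\[
\tfrac{M^2}3\,\Pi=|y|^2-1+2\re X-\big(2+\tfrac{2M}3\big)\re(\bar yX)+\tfrac{2M}3 .
\]
Suppose that all three characters of $Z_w$ occur. Comparing the equations for the two nontrivial ones shows that $y$ is real, and that $(y+2)(y-1+\frac M3)=0$. On the fixed space of $Z_w$ we then get
\[
\tfrac{M^2}3\,\Pi=3-(M+3)y\in\big\{2M+9,\tfrac{M^2}3\big\}.
\]
So $\Pi$ is a nonzero scalar there, and $V$ has property (W). If some character of $Z_w$ does not occur, then $V$ has property (W) by Lemma~\ref{lem:forms}.

By Proposition~\ref{prop:W}, it remains to exclude $\Lambda^2\xi$, $S^2\eta$ and $\xi\eta$. The first two have rank $2$, so all characters of $Z_w$ occur in them, and a gap would force $y$ to be real. But their values on a transvection differ from real numbers by $\pm\theta/2$.

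For the last one, compare the parts of $\omega\bar\omega$ on which the centre acts trivially. This gives $\xi\bar\xi+\eta\bar\eta=2\cdot1+I_1^++I_1^-$. Hence
\begin{equation}\label{eq:endweil}
\xi\bar\xi=1+\rho,\qquad\eta\bar\eta=1+\rho',\qquad\{\rho,\rho'\}=\{I_1^+,I_1^-\}.
\end{equation}
The products $(\xi\eta)\xi$ and $(\xi\eta)\eta$ are reducible, since each involves a tensor square. So $\End(\xi\eta)$ contains both $\rho$ and $\rho'$, and $\xi\eta$ has no gap.
\end{proof}

\subsection{The field of two elements}
Let $q=2$. Write $\tau=\tau_1$, $y=y_1$ and $K=M/2$, so that $|K|\geq8$. We call $V$ \emph{exceptional} if it has no nonzero vector fixed by $U_w$.

\begin{lemma}\label{lem:two}
The characters of $U_w$ on the $(-1)$-eigenspace of $t_w$ all have the same type $\delta$, and one of the following holds.
\begin{compactenum}[$(a)$]
\item $V\in\{\alpha,\beta\}$, $\tau=(1-K)/(2K+1)$ and $\delta=\varepsilon$.
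\item $V$ is exceptional, $\tau=1/(2K+1)$ and $\delta=-\varepsilon$.
\end{compactenum}
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:total} and~\ref{lem:split} give $S_1=K(yt_w-1)$ and
\[
2t_w\sum_{v\in w^\perp/\<w\>}e(w,v)=y^2-1+K+(2-2y-Ky)t_w .
\]
The left side acts as $2K^2$ on the trivial character of $U_w$. It acts as $0$ on the other characters that are trivial on $Z_w$, and as $-2\delta\varepsilon K$ on a character of type $\delta$. Both eigenvalues of $t_w$ occur. From the eigenvalue $-1$ we see that only one type $\delta$ occurs, and that
\begin{equation}\label{eq:minus}
y^2+(K+2)y+K-3=-2\delta\varepsilon K .
\end{equation}
On the fixed space of $t_w$ the right side equals $(y-1)(y-K-1)$, so there are two possibilities.

If $(y-1)(y-K-1)=2K^2$, then $V$ has property (W). The root $y=2K+1$ would give $\tau=1$, so $y=1-K$. Then \eqref{eq:minus} gives $\delta=\varepsilon$. By Proposition~\ref{prop:W} and Lemma~\ref{lem:abc}, $V\in\{\alpha,\beta\}$.

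If $(y-1)(y-K-1)=0$, then $V$ is exceptional. For $y=K+1$, equation \eqref{eq:minus} gives $K\in\{-2,-4\}$, which is impossible. So $y=1$, and \eqref{eq:minus} gives $\delta=-\varepsilon$.
\end{proof}

The next lemma completes the proof of Theorem~\ref{thm:B}.

\begin{lemma}\label{lem:parity}
If $V$ is exceptional, then $\varepsilon=(-1)^n$.
\end{lemma}

\begin{proof}
Let $B$ be a form on a Lagrangian $L$ that occurs in $V$. Its rank is odd precisely when $B$ does not vanish on the radical of $b$, or equivalently when $\sum_{v\in L}(-1)^{B(v)}=0$. We first show that the rank is odd if $\varepsilon=-1$ and even if $\varepsilon=1$.

Let $\varepsilon=-1$. Summing \eqref{eq:gap} over $w\in L$ gives $\sum_{v\in L}f_v(1)=0$. Hence $\sum_{v\in L}t_v=1+(2^n-1)\tau=0$, and the rank is odd.

Let $\varepsilon=1$, and suppose that $B(w)=1$ for some $w$ in the radical of $b$. Then $t_w$ acts on $V_B$ as $-1$, and $e(w,v)$ acts trivially for all $v\in L$. So $V$ contains a character of $U_w$ whose form $Q$ vanishes on $L/\<w\>$. This has type $+1$, contradicting $\delta=-\varepsilon$. So the rank is even.

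It now suffices to find a form of rank $n$. Choose $L$ and $B$ with $\dim\rad B$ minimal, and suppose that $0\neq z\in\rad B$. The group $U_z$ preserves $L$ and $B$, so it preserves $V_B$, on which $Z_z$ acts trivially. Choose an eigenvector of $U_z$ in $V_B$, with character $e(z,v)\mapsto(-1)^{(v,x)}$. This character is nontrivial because $V$ is exceptional, and it is trivial for $v\in L$. Hence $x\in L\setminus\<z\>$.

We claim that $L$ has a hyperplane $H$ with $z\in H$, $x\notin H$ and $\dim\rad(B|_H)\leq\dim\rad B$. If $\dim\rad B\geq2$, choose $H$ through $z$ containing neither $x$ nor $\rad B$. Then $\rad(B|_H)=H\cap\rad B$.

Suppose instead that $\rad B=\<z\>$. Then $L/\<z\>$ is a quadratic space of dimension $n-1\geq3$ with zero radical, and $2^{n-2}$ of its hyperplanes avoid $x$. Among these, one with nonzero radical is of the form $\ker b(s,\cdot)$, where $B(s)=0$ and $b(s,x)=1$. There are fewer than $2^{n-2}$ such vectors $s$, because the nonsingular vectors span $L/\<z\>$. This proves the claim.

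Write $H=L\cap u^\perp$ with $u\in E$, so that $(z,u)=0$ and $(x,u)=1$. Then $L'=H\oplus\<u\>$ is a Lagrangian. On our eigenvector, $A_H$ acts through $B|_H$ and $e(z,u)$ acts as $-1$. So a form $B'$ on $L'$ occurs in $V$ with $B'|_H=B|_H$ and $b'(z,u)=1$. The plane $\<z,u\>$ splits off orthogonally from $B'$, with complement isometric to $H/\<z\>$. Thus $\dim\rad B'=\dim\rad(B|_H)-1<\dim\rad B$, a contradiction.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

By Proposition~\ref{prop:reduction}, we need only consider $q\in\{2,3,5\}$ and pairs of modules with gaps of opposite signs.

\subsection{The case $q=5$}
Both factors are constituents of Weil representations, by Theorem~\ref{thm:B}. As $\omega$ is real, $\omega^2$ is the permutation character on $E$. The part on which the central involution acts as $-1$ is $2\xi\eta=I_\nu+I_{\bar\nu}$, where $\nu$ has order $4$. By Lemma~\ref{lem:I}, $\xi\eta$ is irreducible.

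So $\xi$ and $\eta$ have gaps, with pairs of signs $(s,s')$ and $(-s,-s')$, say. Twisting by a similitude with non-square multiplier preserves $I_1^\pm$ and interchanges $I_\lambda^\pm$. Hence the constituents of the other Weil representation have signs $(s,-s')$ and $(-s,s')$. An irreducible product needs both signs to be opposite. This leaves exactly the two products in Theorem~\ref{thm:A}(3).

\subsection{The case $q=3$}
By \eqref{eq:endweil}, for an irreducible module $W$ the products $\xi W$ and $\bar\xi W$ are irreducible if, and only if, $\End(W)$ does not contain $\rho$. The same holds for $\eta$, $\bar\eta$ and $\rho'$. In view of Theorem~\ref{thm:B}, the next two lemmas give Theorem~\ref{thm:A}(2).

\begin{lemma}
The module $\End(S^2\xi)$ contains $\rho$ but not $\rho'$, and $\End(\Lambda^2\eta)$ contains $\rho'$ but not $\rho$.
\end{lemma}

\begin{proof}
Let $W=S^2\xi$. It is the only module of its degree in Proposition~\ref{prop:W}(2), so it is real. On the stabiliser of $w$ we have
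\[
W=S^2\xi'+\xi'Y+S^2Y,
\]
and $Z_w$ acts on the summands by its three characters. The first summand is irreducible by Lemma~\ref{lem:square}. The second is irreducible because $Y$ is irreducible on $U_w$. The third is the complex conjugate of the second, since $W$ is real. So $W$ has norm $3$ on the stabiliser of $\<w\>$. By Frobenius reciprocity, the multiplicities $m,m'$ of $\rho,\rho'$ in $\End(W)$ satisfy $m+m'=2$.

The norm of $W\xi$ is $1+m$. Now $W\xi$ is the sum of the Schur functors of $\xi$ of shapes $(3)$ and $(2,1)$, both of degree larger than $\xi(1)$. It also contains $\bar\xi$, because $W=S^2\bar\xi$. Hence it has at least three constituents. So $m\geq2$ and $m'=0$.

The argument for $\Lambda^2\eta$ is the same, with $\Lambda^2\eta=\Lambda^2\eta'+\eta'Y+\Lambda^2Y$ and the shapes $(1^3)$ and $(2,1)$.
\end{proof}

\begin{lemma}
The product $S^2\xi\cdot\Lambda^2\eta$ is reducible.
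\end{lemma}

\begin{proof}
The module $\omega^{\otimes4}$ consists of the functions on $\FF_3^n\otimes\FF_3^4$. The orthogonal group $O$ of the form $x_1^2+\dots+x_4^2$ acts through the second factor, and this action commutes with $G$ (see \cite{GH}). As $n\geq4$, the group $O$ has a regular orbit on $\FF_3^n\otimes\FF_3^4$. So $\CC O$ acts faithfully.

Let $D\leq O$ be the product of the groups of signed permutations of the coordinates $\{1,2\}$ and $\{3,4\}$, of order $64$. Then $S^2\xi\otimes\Lambda^2\eta$ is the eigenspace of a linear character $\sigma$ of $D$. The Hecke algebra of $\Ind_D^O\sigma$ acts faithfully on this eigenspace and commutes with $G$.

The group $O=\OO_4^+(3)$ has order $1152$ and is isomorphic to the Weyl group of type $\mathsf F_4$. Its irreducible characters have degree at most $16$ (see \cite{GP}). So $\Ind_D^O\sigma$, of degree $18$, is reducible. The Hecke algebra therefore has dimension greater than $1$, and the lemma follows from Schur's lemma.
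\end{proof}

\subsection{The case $q=2$}
Suppose that $V\otimes W$ is irreducible. The signs of $V$ and $W$ are opposite, so by Lemma~\ref{lem:parity} they are not both exceptional. Suppose that $V$ is exceptional, with parameter $K$. Then $W$ is as in Lemma~\ref{lem:two}$(a)$, with parameter $-K$.

The elements $e(w,v)$ with $v,w$ independent form a conjugacy class. It is in bijection with the lines of the polar space, so it has size $(4K^2-1)(K^2-1)/3$. We find the character ratios on this class by averaging over the $K^2-1$ such elements of $U_w$. The average acts as $1$ on the trivial character of $U_w$. It acts as $-1/(K^2-1)$ on the other characters that are trivial on $Z_w$, and as $1/(1+\delta2^{n-1})$ on a character of type $\delta$. The eigenspaces of $t_w$ have relative dimensions $(1\pm\tau)/2$. So Lemma~\ref{lem:two} gives the ratios
\[
-\frac{K+1}{(2K+1)(K-1)}\ \text{ for }V,\qquad\frac{K^2-6K+2}{2(2K-1)(K-1)}\ \text{ for }W.
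\]
The class sum therefore acts on the irreducible module $V\otimes W$ by the scalar
\[
-\frac{(K+1)^2(K^2-6K+2)}{6(K-1)},
\]
which must be an integer. The numerator is congruent to $-12$ modulo $K-1$. But $K-1$ is odd and $|K-1|\geq7$, a contradiction.

Hence $V,W\in\{\alpha,\beta\}$, and $V\neq W$ because their signs differ. It remains to prove the converse.

\begin{lemma}
The product $\alpha\beta$ is irreducible.
\end{lemma}

\begin{proof}
Let $R$ be a totally isotropic $2$-space, and let $B$ be the anisotropic form on $R$. Then $\OO(B)=\GL(R)$ is the symmetric group of degree $3$. Its Sylow subgroups are cyclic, so $Y_B$ extends to $U_R\rtimes\OO(B)$; see \cite[Chapter~11]{Isa}. By Proposition~\ref{prop:propagate}, the spaces $\alpha_B,\beta_B,\gamma_B$ are the tensor products of this extension with the three irreducible modules of $\OO(B)$, in some order.

Summing $\omega$ over the eight elements of $A_R$ gives
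\[
\dim\omega_B=\tfrac18\big(4^n+3\cdot2^{2n-1}+3\cdot4^{n-1}-4^{n-1}\big)=6\dim Y_B .
\]
Since $\omega=\alpha+\beta+2\gamma$, the module of dimension $2$ belongs to $\gamma$. Thus $P_R$ acts on $\Hom_{U_R}(\alpha_B,\beta_B)$ through the sign character of $\GL(R)$. As $\alpha$ is real, $\alpha\beta$ has a constituent in common with $\Ind_{P_R}^G(\mathrm{sgn})$.

The sign character of $\GL_2(2)$ is the cuspidal character attached to an element of order $3$. So all constituents of $\Ind_{P_R}^G(\mathrm{sgn})$ lie in the Lusztig series of an element of the dual group with centraliser $\GU_2(2)\times\mathsf{SO}_{2n-3}(2)$. By the Jordan decomposition of characters \cite{DM}, their degrees are divisible by the odd part of the index of this centraliser. That number is $(4^n-1)(4^{n-1}-1)/9=\alpha(1)\beta(1)$. Hence the common constituent is $\alpha\beta$ itself.
\end{proof}

This finishes the proof of Theorem~\ref{thm:A}.

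\section{Another application of Theorem~\ref{thm:B}}\label{sec:app}

Gaps also control irreducible restrictions to the orthogonal subgroups of $\Sp_{2n}(2)$.

\begin{prop}
Let $n\geq4$ and $\delta=\pm1$. Suppose that a nontrivial irreducible character $\chi$ of $\Sp_{2n}(2)$ remains irreducible on $\OO_{2n}^\delta(2)$. Then either $\chi\in\{\alpha,\beta\}$, or $\delta=-(-1)^n$ and $\chi(t)/\chi(1)=1/(1+(-2)^n)$ for each transvection $t$.
\end{prop}

\begin{proof}
Let $Q$ be a quadratic form of type $\delta$ on $E$ polarising to $(\cdot,\cdot)$. The function $(-1)^Q$ is an eigenvector of $\cF$ with eigenvalue $\delta2^n$. So is the $G$-invariant function that equals $1+\delta2^n$ at $0$ and $1$ elsewhere. A nonzero linear combination of the two vanishes at $0$. It lies in $I_1^\delta$ and is fixed by $\OO(Q)$.

Let $V$ afford $\chi$. By Schur's lemma, $\OO(Q)$ fixes only the scalars in $\End(V)$, so $I_1^\delta$ does not occur in $\End(V)$. By Proposition~\ref{prop:reduction}(1), $V$ has a gap with sign $-\delta$. Now apply Lemmas~\ref{lem:two} and~\ref{lem:parity}.
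\end{proof}

\begin{remark}
We have not classified the exceptional modules, as Theorem~\ref{thm:A} does not require this. Note also that Lemma~\ref{lem:total} relies on every vector of $E$ being the centre of a transvection. In the unitary and orthogonal groups the Fourier transform need not preserve the functions supported on the singular vectors, and a further idea seems to be needed there.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} C. Bessenrodt and A. Kleshchev, On Kronecker products of complex representations of the symmetric and alternating groups, \emph{Pacific J. Math.} \textbf{190} (1999), 201--223.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{DM} F. Digne and J. Michel, \emph{Representations of Finite Groups of Lie Type}, Cambridge University Press, 1991.

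\bibitem{Gar} H. Garland, $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups, \emph{Ann. of Math.} \textbf{97} (1973), 375--423.

\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras}, Oxford University Press, 2000.

\bibitem{Ger} P. G\'erardin, Weil representations associated to finite fields, \emph{J. Algebra} \textbf{46} (1977), 54--101.

\bibitem{GMST} R. M. Guralnick, K. Magaard, J. Saxl and P. H. Tiep, Cross characteristic representations of symplectic and unitary groups, \emph{J. Algebra} \textbf{257} (2002), 291--347.

\bibitem{GMT} R. M. Guralnick, G. Malle and P. H. Tiep, Products of conjugacy classes in finite and algebraic simple groups, \emph{Adv. Math.} \textbf{234} (2013), 618--652.

\bibitem{GT} R. M. Guralnick and P. H. Tiep, Cross characteristic representations of even characteristic symplectic groups, \emph{Trans. Amer. Math. Soc.} \textbf{356} (2004), 4969--5023.

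\bibitem{GH} S. Gurevich and R. Howe, Small representations of finite classical groups, in \emph{Representation Theory, Number Theory, and Invariant Theory}, Progr. Math. \textbf{323}, Birkh\"auser, 2017, 209--234.

\bibitem{Isa} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{KT} A. Kleshchev and P. H. Tiep, Representations of the general linear groups which are irreducible over subgroups, \emph{Amer. J. Math.} \textbf{132} (2010), 425--473.

\bibitem{MT} K. Magaard and P. H. Tiep, Irreducible tensor products of representations of finite quasi-simple groups of Lie type, in \emph{Modular Representation Theory of Finite Groups}, de Gruyter, 2001, 239--262.

\bibitem{NPV} Y. Neyt, J. Parkinson and H. Van Maldeghem, Automorphisms of Lie incidence geometries with spectral gaps, arXiv preprint, November 2025.

\bibitem{Zis} I. Zisser, Irreducible products of characters in $A_n$, \emph{Israel J. Math.} \textbf{84} (1993), 147--151.

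\end{thebibliography}

\end{document}
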